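\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title[Mixed Resolutions of Singular Schemes]{Mixed Resolutions of Singular
Schemes and the Existence of Simplicial Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\mcal}{\mathcal}
\newcommand{\mrm}{\mathrm}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mcal{O}}
\newcommand{\PP}{\mcal{P}}
\newcommand{\J}{\mcal{J}}
\newcommand{\M}{\mcal{M}}
\newcommand{\N}{\mcal{N}}
\newcommand{\A}{\mcal{A}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bD}{\boldsymbol{\Delta}}
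\newcommand{\Mix}{\opn{Mix}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\RHom}{\opn{RHom}}
\newcommand{\Spec}{\opn{Spec}}
\newcommand{\Tot}{\opn{Tot}}
\newcommand{\RG}{\mrm{R}\Gamma}
\newcommand{\tN}{\tilde{\mrm{N}}}
\newcommand{\hN}{\widehat{\tilde{\mrm{N}}}{}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Lot}{\otimes^{\mrm{L}}}
\renewcommand{\d}{\mrm{d}}

\begin{document}

\begin{abstract}
We extend Yekutieli's mixed resolutions, and his theorem relating them to
simplicial sections, from smooth separated schemes to all finite type schemes
in characteristic $0$. We determine exactly when his original construction is
a resolution. Over a semi-separated base we also determine which finite type
morphisms have simplicial sections, and prove a converse to his theorem for
affine morphisms.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix a field $\K$ of characteristic $0$ and a finite type $\K$-scheme $X$, with
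sheaf of principal parts $\PP_X$. To a finite affine open covering $\bU$ and a
quasi-coherent module $\M$, Yekutieli \cite{Ye1} attaches a complex of sheaves
$\Mix_{\bU}(\M)$. It combines the de Rham complex
$\Omega_X \otimes_{\OO_X} \PP_X \otimes_{\OO_X} \M$ with Thom-Sullivan cochains
on the nerve of $\bU$. For smooth separated $X$, and bounded below complexes
$\M$, he proves that $\Mix_{\bU}(\M)$ is a resolution of $\M$ whose global
sections compute $\RG(X,\M)$. He then shows that a simplicial section of a
morphism $\pi : Z \to X$ carries multilinear operations on $Z$ to operations on
these resolutions \cite[Theorems 0.1 and 0.2]{Ye1}.

Our first result drops smoothness, separatedness and boundedness. The nerve of
$\bU$ is replaced by a {\em smooth h-resolution} $\bY$ of $X$. This is a
simplicial scheme whose terms are smooth, affine, and affine over $X$, and
which resolves $X$ in the h-topology (Definition \ref{dfn:h}). When $X$ is
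smooth and separated the nerve of $\bU$ is an example, and in that case our
complex $\Mix_{\bY}(\M)$ is Yekutieli's. For an $X$-scheme $\pi : Z \to X$ put
\[ \J_Z(\M) := \Omega_Z \hot_{\OO_Z}
\pi^{\widehat{*}}(\PP_X \otimes_{\OO_X} \M) . \]

\begin{thm} \label{thmA}
Every finite type $\K$-scheme $X$ has a smooth h-resolution. Let $\bY$ be any
one, and let $\M$ be any complex of quasi-coherent $\OO_X$-modules.
\begin{enumerate}
\item The functorial homomorphism $\M \to \Mix_{\bY}(\M)$ is a
quasi-isomorphism.
\item The morphism $\Gamma(X, \Mix_{\bY}(\M)) \to \RG(X, \Mix_{\bY}(\M))$ is
an isomorphism. Thus $\Gamma(X, \Mix_{\bY}(\M)) \cong \RG(X,\M)$.
\item Let $\bs$ be a simplicial section of $\pi : Z \to X$ based on $\bY$. For
quasi-coherent modules $\M_1, \ldots, \M_r, \N$, each continuous
$\Omega_Z$-multilinear morphism $\phi : \prod_i \J_Z(\M_i) \to \J_Z(\N)$
induces a multilinear morphism
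\[ \bs^*(\phi) : \prod\nolimits_i \Mix_{\bY}(\M_i) \to \Mix_{\bY}(\N) , \]
compatibly with sums, compositions and differentials.
\end{enumerate}
\end{thm}

See Proposition \ref{prop:exist} and Theorems \ref{thm:res} and \ref{thm:ops}.
Part (3) is proved by Yekutieli's own argument; the main work is in part (1).
Along the way we show that the functors $\Mix^i_{\bY}$ are exact, which answers
a question raised in \cite[Section 4]{Ye1}.

Open coverings do not suffice in general, and the second result says precisely
when they do. For a closed point $x \in X$ let $\widehat{\Omega}_{X,x}$ be the
completion at $x$ of the complex of K\"ahler forms. We say that the {\em formal
Poincar\'e lemma} holds at $x$ if the inclusion
$k(x) \to \widehat{\Omega}_{X,x}$ of the coefficient field containing $\K$ is a
quasi-isomorphism. Recall that $X$ is {\em semi-separated} if its diagonal is
affine.

\begin{thm} \label{thmB}
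Let $\bU$ be an affine open covering of a finite type $\K$-scheme $X$, and let
$\M$ range over all complexes of quasi-coherent modules.
\begin{enumerate}
\item $\M \to \Mix_{\bU}(\M)$ is a quasi-isomorphism for all $\M$ if and only
if this is so for $\M = \OO_X$, if and only if the formal Poincar\'e lemma
holds at every closed point of $X$.
\item $\Gamma(X, \Mix_{\bU}(\M)) \to \RG(X, \Mix_{\bU}(\M))$ is an isomorphism
for all $\M$ if and only if $X$ is semi-separated.
\end{enumerate}
\end{thm}

The proof is in Section \ref{sec4}. Toric, quotient and normal crossing
singularities satisfy the condition in (1), while the plane curve
$u^4 + v^5 + u^2v^3 = 0$ does not.

The remaining hypothesis in Yekutieli's theorem is that a simplicial section
exists. We call a rule $\phi \mapsto \tau(\phi)$ with the formal properties of
$\bs^*$ a {\em transfer} (Definition \ref{dfn:transfer}).

\begin{thm} \label{thmC}
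Let $X$ be a semi-separated finite type $\K$-scheme, $\bU$ an affine open
covering, and $\pi : Z \to X$ a morphism.
\begin{enumerate}
\item If $\pi$ is locally of finite type, the following are equivalent.
\begin{enumerate}
\item $\pi$ has a simplicial section based on some open covering.
\item $Z(B) \to X(B)$ is surjective for every commutative $\K$-algebra $B$.
\item $\pi$ has a simplicial section based on every simplicial $X$-scheme
$\bY$ with $Y_0$ affine.
\end{enumerate}
For arbitrary $\pi$, condition \textup{(b)} gives a simplicial section based
on $\bU$.
\item If $\pi$ is affine, then $\bs \mapsto \bs^*$ is a bijection from
simplicial sections based on $\bU$ to transfers based on $\bU$.
\end{enumerate}
\end{thm}

So for an affine morphism of finite type, a transfer exists exactly when (b)
holds. The proof is in Section \ref{sec6}, where we also show that the
equivalence in (1) fails without either of its hypotheses.

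Several ingredients come from earlier work. The de Rham complex of $\PP_X$ is
Grothendieck's linearization \cite{Gr}. Smooth simplicial resolutions of
singular varieties are due to Deligne \cite{De1} and Du Bois \cite{DB}, and
Navarro Aznar \cite{Na} combined them with Thom-Sullivan cochains. We use the
h-topology formulation of Huber and J\"order \cite{HJ}. Theorem \ref{thmA}(1)
is close in spirit to h-descent for crystals \cite{GR}; our proof reduces it to
Hartshorne's comparison theorem \cite{Ha} by means of Saito's induced
$D$-modules \cite{Sa}. Uncompleted Thom-Sullivan resolutions are studied in
\cite{HS} and \cite[Section 5]{Fel}. Reiffen \cite{Re} showed that the
Poincar\'e lemma can fail on singular spaces, and Bori\'c and Sakthivadivel
\cite{BS} discuss a sufficient condition, in terms of a vector field, for
exactness of jet complexes on singular schemes.

As for simplicial sections, Yekutieli \cite{Ye2} constructs them by averaging
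in unipotent groups. Van den Bergh \cite{VdB} avoids them, for the bundle of
affine coordinate systems of a smooth variety, through an acyclicity theorem.
Condition (b) appears, for other purposes, in Bhatt and Poonen \cite{BP}. The
auxiliary scheme of Section \ref{sec5} is modeled on the Jouanolou-Thomason
construction \cite[Section 4]{We} and on Deligne's splitting algebra
\cite[Section 7]{De2}.

\section{Review of Principal Parts and Thom-Sullivan Cochains}
\label{sec1}

Throughout, $X$ is a finite type $\K$-scheme, and open coverings are finite and
ordered. Differential forms and unadorned tensor products are taken over $\K$.
Completions refer to the dir-inv structures of \cite[Section 1]{Ye1}. We
spell out the cases that are needed.

Let $\mcal{I} := \opn{Ker}(\PP_X \to \OO_X)$ and let $f : W \to X$ be a
morphism. For coherent $\M$, the sheaf $\J^p_W(\M)$ is the inverse limit of the
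quasi-coherent sheaves
\[ \J^p_W(\M)_n := \Omega^p_W \otimes_{\OO_W}
f^* \bigl( (\PP_X / \mcal{I}^{n+1}) \otimes_{\OO_X} \M \bigr) . \]
We refer to $n$ as the {\em level}. Suppose an open set $\Spec B \subset W$
maps into an open set $\Spec C \subset X$, and let $E := \Gamma(\Spec C, \M)$.
Then
\begin{equation} \label{eqn:J}
\Gamma(\Spec B, \J_W(\M)) = \widehat{\Omega_B \otimes E} ,
\end{equation}
the degreewise completion at $I := \opn{Ker}(C \otimes C \to C)$. The
differential $\nabla$ is the completion of $\d \otimes 1$. For quasi-coherent
$\M$ and a vector space $F$ we have
\begin{equation} \label{eqn:hot}
F \hot \J^p_W(\M) = \varinjlim_{\M'} \varprojlim_n\,
F \otimes \J^p_W(\M')_n ,
\end{equation}
where $\M'$ runs over the coherent submodules of $\M$. Taking $F = \K$ gives
$\J^p_W(\M)$.

\begin{lem} \label{lem:exact}
If $W$ is affine of finite type and maps into an affine open subset of $X$,
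then $\M \mapsto \Gamma(W, F \hot \J^p_W(\M))$ is an exact functor.
\end{lem}

\begin{proof}
By passing to direct limits it is enough to treat a short exact sequence of
coherent modules. Tensoring its sections with $\Omega^p_B$ gives an exact
sequence $0 \to Q' \to Q \to Q'' \to 0$ of finitely generated
$B \otimes C$-modules. The exact sequences
\[ 0 \to F \otimes Q'/(Q' \cap I^n Q) \to F \otimes Q/I^nQ \to
F \otimes Q''/I^nQ'' \to 0 \]
have surjective transition maps, so their limit is exact. The Artin-Rees lemma
identifies the first term of the limit.
\end{proof}

Let $M = \{M^l\}$ be a cosimplicial complete dir-inv $\K$-module, with standard
normalization $\mrm{N}M$. For a simplicial vector space $F = \{F_l\}$ let
$\langle F, M \rangle \subset \prod_l F_l \hot M^l$ consist of the sequences
$(u_l)$ such that $u_k$ and $u_l$ have the same image in $F_k \hot M^l$ for
every order preserving map $[k] \to [l]$. Writing $\bD^l$ for the geometric
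simplex $\Spec \K[t_0, \ldots, t_l]/(1 - \sum t_i)$, the complete Thom-Sullivan
normalization is given by
$\hN^q M = \langle \Omega^q(\bD^{\bullet}), M \rangle$.

\begin{lem} \label{lem:TS}
\begin{enumerate}
\item Integration is a quasi-isomorphism $\hN M \to \mrm{N}M$.
\item There are vector spaces $F^q_l$, independent of $M$, such that
$\hN^q M$ is functorially a direct summand of $\prod_l F^q_l \hot M^l$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[Proposition 2.5]{Ye1}.

For (2), recall that the simplicial vector space $\Omega^q(\bD^{\bullet})$ is
acyclic \cite[Section 1]{BG}. By the Dold-Kan correspondence it is a sum
$\bigoplus_l F^q_l \otimes T_l$, finite in each simplicial degree, where $T_l$
corresponds to the complex $\K \xrightarrow{1} \K$ in degrees $l+1, l$. Let
$T'_l$ be the simplicial vector space of $\K$-valued functions on the finite
sets $\Hom([l], [k])$. Then $T'_l$ represents the functor $F \mapsto F_l^*$,
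and $T_l$ represents its direct summand $F \mapsto (\mrm{N}_l F)^*$. Hence
$T_l$ is a direct summand of $T'_l$. Finally, Yoneda's lemma gives
$\langle \bigoplus_l F^q_l \otimes T'_l, M \rangle = \prod_l F^q_l \hot M^l$.
\end{proof}

\section{Mixed Complexes of Simplicial Schemes}
\label{sec2}

Let $\bY = \{Y_l\}$ be a simplicial $X$-scheme, with structure morphisms
$f_l : Y_l \to X$. We always assume that each $Y_l$ is of finite type.

\begin{dfn}
For a quasi-coherent module $\M$ and an open set $V \subset X$ put
\[ \Gamma(V, \Mix^{p,q}_{\bY}(\M)) :=
\hN^q \bigl\{ \Gamma(f_l^{-1}(V), \J^p_{Y_l}(\M)) \bigr\}_{l} . \]
The total complex of this double complex is $\Mix_{\bY}(\M)$, with differential
$\d_{\mrm{mix}}$. If $\M$ is a complex we totalize once more, using direct
sums.
\end{dfn}

These presheaves are sheaves, being kernels of maps between products of
sheaves. The formula $m \mapsto 1 \otimes m$ defines a map of complexes
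$\M \to \Mix_{\bY}(\M)$. The complex $\Mix_{\bY}(\OO_X)$ is a super-commutative
DG algebra acting on $\Mix_{\bY}(\M)$. It contains the DG subalgebra
\[ \A_{\bY} := \tN \{ f_{l*} \Omega_{Y_l} \}_l , \]
where $\tN$ is the uncompleted normalization. We identify an open covering
$\bU = \{U_{(0)}, \ldots, U_{(m)}\}$ with its nerve, whose $l$-th term is
$\coprod_{i_0 \leq \cdots \leq i_l} U_{(i_0)} \cap \cdots \cap U_{(i_l)}$.
Then $\Mix_{\bU}(\M)$ is the complex of \cite[Definition 4.9]{Ye1}.

Call $\bY$ {\em strongly affine} if all the schemes $Y_l$ and all the morphisms
$f_l$ are affine. An affine open covering of a semi-separated scheme has this
property.

\begin{prop} \label{prop:acyclic}
Assume $\bY$ is strongly affine.
\begin{enumerate}
\item Each $\Mix^{p,q}_{\bY}$ is an exact functor on quasi-coherent modules,
with $\Gamma(X,-)$-acyclic values.
\item $\Gamma(X, \Mix_{\bY}(\M)) \to \RG(X, \Mix_{\bY}(\M))$ is an isomorphism
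for every complex $\M$ of quasi-coherent modules.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:TS}(2) we may replace $\Mix^{p,q}_{\bY}(\M)$ with
\[ \prod\nolimits_l f_{l*} \bigl( F^q_l \hot \J^p_{Y_l}(\M) \bigr) . \]
The sections of this sheaf on any affine open set are exact in $\M$, by Lemma
\ref{lem:exact}.

Let $\mathfrak{B}$ consist of $X$ and its affine open subsets, and consider the
class of sheaves with no higher cohomology on any member of $\mathfrak{B}$. It
is closed under filtered direct limits, since $X$ is noetherian. It is closed
under limits of towers that are surjective on sections over the members of
$\mathfrak{B}$ \cite[Tag 0BKS]{SP}, and hence under countable products. Since
$f_l$ is affine and $f_l^{-1}(V)$ is affine for $V \in \mathfrak{B}$, the
sheaves $f_{l*}(F^q_l \otimes \J^p_{Y_l}(\M')_n)$ belong to the class and form
such a tower. Now use (\ref{eqn:hot}).

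\medskip \noindent
(2) The terms of $\Mix_{\bY}(\M)$ are direct sums of acyclic sheaves, so they
are acyclic. The functor $\Gamma(X,-)$ has cohomological dimension at most
$\dim X$. Therefore any complex of acyclic sheaves, bounded or not, computes
$\RG$.
\end{proof}

\begin{rem}
The functor $\opn{gr}^i_{\mrm{G}} \Mix_{\bU}$, whose exactness is left open
just before \cite[Theorem 4.17]{Ye1}, equals
$\bigoplus_{p+q=i} \Mix^{p,q}_{\bU}$. So it is exact on every semi-separated
$X$.
\end{rem}

\section{A Poincar\'e Lemma with Coefficients}
\label{sec3}

The complexes above are not quasi-coherent, and Nakayama's lemma does not apply
to them. We shall see that their exactness can nevertheless be tested at closed
points.

Let $S := \K[s_1, \ldots, s_n]$ and $C := S/\mathfrak{a}$, and let $D$ be the
Weyl algebra of $S$. It is noetherian of finite global dimension. For a DG
$\Omega_S$-module $A$ let $L(A) := A \otimes_S D$. This is a complex of right
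$D$-modules, with differential
\[ a \otimes P \mapsto \d a \otimes P +
\sum\nolimits_i (\d s_i \cdot a) \otimes \partial_i P . \]
Write $L(A)^{\vee} := \RHom_{D^{\mrm{op}}}(L(A), D)$. In particular
$L(\Omega_S)^{\vee}$ is the Spencer resolution of the left $D$-module $S$.

Put $y_i := s_i \otimes 1 - 1 \otimes s_i \in S \otimes S$. For a finitely
generated $S$-module $E$, the $y$-adic completion of $S \otimes E = E[y]$ is
$E[[y]]$. We let $S$ and $D$ act on it through the first tensor factor. Thus
$s_i$ acts as $s_i + y_i$, and $\partial_i$ as $\partial/\partial y_i$. We
obtain a complex
\[ A \otimes_S E[[y]] = L(A) \otimes_D E[[y]] . \]

\begin{thm} \label{thm:fiber}
Let $A$ be a bounded below DG $\Omega_S$-module such that $\mathfrak{a}A = 0$
and $\bigoplus_i \mrm{H}^i L(A)$ is finitely generated over $D$. Let
$\Omega_S \to A$ be a DG module homomorphism, and let $N$ be the cone of
$L(A)^{\vee} \to L(\Omega_S)^{\vee}$. The following are equivalent.
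\begin{enumerate}
\item[(i)] The induced map $E \to A \otimes_S E[[y]]$ is a quasi-isomorphism
for every finitely generated $C$-module $E$.
\item[(ii)] The same holds for $E = C/\mathfrak{m}$, for every maximal ideal
$\mathfrak{m}$.
\item[(iii)] $C \Lot_S N = 0$.
\end{enumerate}
\end{thm}

The proof rests on a standard fact about $D$-modules.

\begin{lem} \label{lem:Nak}
Let $G$ be a complex of left $D$-modules with finitely generated total
cohomology. If $k(x) \Lot_S G = 0$ for every closed point $x \in \Spec S$, then
$G$ is acyclic.
\end{lem}

\begin{proof}
We may assume $\K$ is algebraically closed. The union of the supports of the
modules $\mrm{H}^i G$ is closed. If it is not empty, choose an affine open set
$V$ meeting it in a nonempty smooth irreducible subvariety $W$, of codimension
$c$. By Kashiwara's theorem \cite[Chapter VI, Section 7]{Bo}, the functor
$\opn{Tor}^{\OO_V}_c(\OO_W, -)$ is an equivalence from coherent $D_V$-modules
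supported on $W$ to coherent $D_W$-modules, and the other Tor functors vanish
on these modules. So the cohomology modules $H^i$ of $\OO_W \Lot_S G$ are
coherent over $D_W$, and one of them has support $W$.

Choose good filtrations on the $H^i$ and apply generic freeness to the
associated graded modules. After shrinking $V$, each $H^i$ is a direct sum of
vector bundles on $W$. For a closed point $x \in W$ we get
$\mrm{H}^i(k(x) \Lot_S G) = k(x) \otimes_{\OO_W} H^i$. This is nonzero for
some $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of the theorem]
For a finitely generated $S$-module $F$, the module $F \otimes_S E[[y]]$ is the
completion of $F \otimes E$. Hence $E[[y]]$ is flat over $S$, and
$\opn{Tor}^D_j(A^i \otimes_S D, E[[y]]) = 0$ for $j > 0$. As $D$ has finite
global dimension, $L(A) \otimes_D E[[y]]$ is the derived tensor product, and
$L(A)$ is perfect. The Taylor map
\[ \Hom_S(D, E) \to E[[y]], \qquad
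h \mapsto \sum\nolimits_{\alpha} h(\partial^{\alpha})\, y^{\alpha}/\alpha! \]
is an isomorphism of left $D$-modules. Consequently
\[ A \otimes_S E[[y]] \cong \RHom_D(L(A)^{\vee}, \Hom_S(D,E)) \cong
\RHom_S(L(A)^{\vee}, E) . \]
This is natural in $A$, and holds for $\Omega_S$ too. Termwise integration of
power series shows that $E \to \Omega_S \otimes_S E[[y]]$ is a
quasi-isomorphism. So for a finitely generated $C$-module $E$, the map in (i)
is a quasi-isomorphism if and only if
\[ \RHom_S(N, E) = \RHom_C(C \Lot_S N, E) \]
vanishes. This proves (iii) $\Rightarrow$ (i), and (i) $\Rightarrow$ (ii) is
trivial.

Assume (ii). By duality of vector spaces, $k(x) \Lot_S N = 0$ for all closed
points $x \in \Spec C$. Choose generators $a_1, \ldots, a_r$ of $\mathfrak{a}$
and form the complex
\[ \check{C} := \Bigl( S \to \bigoplus\nolimits_i S_{a_i} \to \cdots \to
S_{a_1 \cdots a_r} \Bigr) . \]
Its terms are flat over $S$, and are finitely generated left $D$-modules by
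Bernstein's theorem. Let $G := \check{C} \otimes_S N$, the tensor product of
left $D$-modules.

For $a \in \mathfrak{a}$ we have $L(A) \otimes_D D_a = A \otimes_S D_a = 0$,
and hence $S_a \otimes_S L(A)^{\vee} = 0$. Therefore
$\check{C} \otimes_S L(A)^{\vee} \cong L(A)^{\vee}$, and $G$ is the cone of a
morphism $L(A)^{\vee} \to \check{C}$. In particular its total cohomology is
finitely generated. At a closed point $x$ of $\Spec C$ we have
$k(x) \Lot_S G = k(x) \Lot_S N = 0$. At the other closed points
$k(x) \otimes_S \check{C}$ is acyclic. The lemma gives $G = 0$, and so
$C \Lot_S N \cong C \Lot_S G = 0$.
\end{proof}

\section{Mixed Resolutions}
\label{sec4}

The h-topology on separated finite type $\K$-schemes is generated by open
coverings and proper surjections; see \cite[Proposition 3.4]{HJ}. For any
finite type scheme $W$ let $\mathbb{Z}_{\mrm{h}}(W)$ be the sheaf associated to
the presheaf $T \mapsto \mathbb{Z}[\Hom(T,W)]$.

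\begin{dfn} \label{dfn:h}
A {\em smooth h-resolution} of $X$ is a strongly affine simplicial $X$-scheme
$\bY$, with each $Y_l$ smooth over $\K$, such that the sequence
\[ \cdots \to \mathbb{Z}_{\mrm{h}}(Y_1) \to \mathbb{Z}_{\mrm{h}}(Y_0) \to
\mathbb{Z}_{\mrm{h}}(X) \to 0 \]
is exact.
\end{dfn}

The sequence is exact when $\bY$ is an h-hypercovering of $X$
\cite[V.7.3.2]{SGA4}. It is also exact for the nerve of an open covering,
since locally it is the augmented chain complex of a simplex.

\begin{prop} \label{prop:exist}
Every $X$ has an h-hypercovering that is a smooth h-resolution.
\end{prop}

\begin{proof}
Call an $X$-scheme good if it is smooth over $\K$, affine, and affine over $X$.
Finite disjoint unions of good schemes are good. By the inductive construction
of split hypercoverings \cite[6.2.5]{De1}, it suffices to show that each finite
type $X$-scheme $W$ has an h-covering by good schemes.

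Fix an affine open covering $\{U_{(i)}\}$ of $X$. We may assume $W$ is affine
and integral. By Hironaka's theorems there is a proper birational morphism
$W' \to W$, with $W'$ smooth, such that the ideal of each $X - U_{(i)}$
generates a zero or invertible ideal on $W'$. In any affine open subset of
$W'$, the preimage of $U_{(i)}$ is then empty or the complement of an effective
Cartier divisor, so it is affine. Thus all affine open subsets of $W'$ are
good.
\end{proof}

We shall use the following known results. Here $\Omega^p_{\mrm{h}}$ is the
h-sheafification of $\Omega^p$.
\begin{enumerate}
\item[(H1)] If $W$ is smooth and separated, then
$\mrm{H}^q_{\mrm{h}}(W, \Omega^p_{\mrm{h}}) = \mrm{H}^q(W, \Omega^p_W)$
\cite[Theorem 3]{HJ}.
\item[(H2)] If $W = \Spec C$, then
$\bigoplus_{p,q} \mrm{H}^q_{\mrm{h}}(W, \Omega^p_{\mrm{h}})$ is a finitely
generated $C$-module. It is the cohomology of the graded pieces of the Du Bois
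complex \cite[Sections 6 and 7]{HJ}.
\item[(H3)] If $W$ is smooth over $\mathbb{C}$ and $F \subset W$ is closed, the
de Rham complex of the formal completion of $W$ along $F$ computes
$\mrm{H}(F^{\mrm{an}}, \mathbb{C})$. The comparison is induced by the maps from
this complex and from $\mathbb{C}$ to the completed analytic de Rham complex
\cite[Theorem IV.1.1]{Ha}.
\item[(H4)] An h-hypercovering of complex schemes satisfies cohomological
descent in the analytic topology. Indeed, open coverings and proper surjections
are of universal cohomological descent, so \cite[5.3.5]{De1} applies.
\end{enumerate}

\begin{thm} \label{thm:res}
Let $\bY$ be a smooth h-resolution of $X$, and $\M$ a complex of quasi-coherent
modules. Then $\M \to \Mix_{\bY}(\M)$ is a quasi-isomorphism, and
\[ \Gamma(X, \Mix_{\bY}(\M)) \cong \RG(X, \Mix_{\bY}(\M)) \cong \RG(X, \M) . \]
\end{thm}

\begin{proof}
In view of Proposition \ref{prop:acyclic}, only the first assertion needs
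proof.

\medskip \noindent
Step 1. The case of single modules implies the bounded below case by the
first quadrant spectral sequence. The general case follows, because
$\Mix_{\bY}(\M)$ is the union of the subcomplexes $\Mix_{\bY}(\M^{\geq -k})$
given by the stupid truncations. So let $\M$ be a module.

The restriction of $\bY$ to an affine open subset is a smooth h-resolution of
that subset. It is therefore enough to treat global sections when
$X = \Spec C$, with $C = S/\mathfrak{a}$ as in Section \ref{sec3}. Put
$E := \Gamma(X,\M)$. By Lemma \ref{lem:TS}(1) we must show that
\[ E \to \Tot \Gamma(Y_{\bullet}, \J_{Y_{\bullet}}(\M)) \]
is a quasi-isomorphism, where $\Tot$ is the total complex of normalized
cochains. Both sides are direct limits over the coherent submodules of $\M$, so
we may assume $E$ is finitely generated.

\medskip \noindent
Step 2. Let $A := \Tot \Omega(Y_{\bullet})$. This is a DG $\Omega_S$-module
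killed by $\mathfrak{a}$, and pullback of forms gives $\Omega_S \to A$. By (H1)
and Definition \ref{dfn:h},
\begin{equation} \label{eqn:DB}
\mrm{H}^q \mrm{N} \Omega^p(Y_{\bullet}) =
\mrm{H}^q_{\mrm{h}}(X, \Omega^p_{\mrm{h}}) .
\end{equation}
Filtering $L(A)$ by $p$ gives a first quadrant spectral sequence of right
$D$-modules with $E_1^{p,q} = \mrm{H}^q_{\mrm{h}}(X, \Omega^p_{\mrm{h}})
\otimes_S D$. By (H2), $A$ satisfies the hypotheses of Theorem \ref{thm:fiber}.

\medskip \noindent
Step 3. We claim that the natural map
\begin{equation} \label{eqn:compl}
A \otimes_S E[[y]] \to \Tot \Gamma(Y_{\bullet}, \J_{Y_{\bullet}}(\M))
\end{equation}
is a quasi-isomorphism. Fix $p$, and put $R := S \otimes S$ and
$Q := \mrm{N}\Omega^p(Y_{\bullet}) \otimes E$. In form degree $p$ the map is
$Q \otimes_R \widehat{R} \to \widehat{Q}$, where hats denote termwise $y$-adic
completion. Each $\mrm{H}^q Q$ is finitely generated over $R$, by
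(\ref{eqn:DB}) and (H2). Each $Q^l$ is finitely generated over the noetherian
$R$-algebra $\OO(Y_l) \otimes S$.

Let $K_k$ be the Koszul complex of $y^k := (y_1^k, \ldots, y_n^k)$. For a
finitely generated module over a noetherian $R$-algebra, the higher Koszul
homologies form pro-zero systems in $k$ \cite[II, Lemme 9]{SGA2}. The two
spectral sequences of $K_k \otimes_R Q$ thus give pro-isomorphisms
\[ \{ \mrm{H}^q Q / (y^k) \mrm{H}^q Q \}_k \to
\{ \mrm{H}^q(K_k \otimes_R Q) \}_k \to \{ \mrm{H}^q(Q/(y^k)Q) \}_k . \]
The first system is surjective, so all the $\varprojlim^1$ terms vanish. The
Milnor sequence gives
$\mrm{H}^q \widehat{Q} = \widehat{\mrm{H}^q Q} =
\mrm{H}^q Q \otimes_R \widehat{R}$. Since $\widehat{R}$ is flat over $R$, the
claim follows.

\medskip \noindent
Step 4. It remains to verify the equivalent conditions of Theorem
\ref{thm:fiber}. Let $\mcal{L}$ be the complex of h-sheaves of right
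$D$-modules on $X$-schemes associated to $W \mapsto L(\Omega(W))$. Its terms
are direct sums of copies of the sheaves $\Omega^p_{\mrm{h}}$, and h-cohomology
commutes with direct sums. As in (\ref{eqn:DB}) we get
$L(A) \cong \RG_{\mrm{h}}(X, \mcal{L})$, compatibly with the maps from
$L(\Omega_S)$. Hence condition (iii) does not depend on $\bY$.

The ideal $\mathfrak{a}$ is defined over a finitely generated subfield
$\K_0 \subset \K$. Choose a hypercovering over $\K_0$ as in Proposition
\ref{prop:exist}. It remains such a hypercovering after any extension of
$\K_0$, and the formation of $C \Lot_S N$ commutes with the extension. So (iii)
over $\K$ is equivalent to (iii) over $\K_0$, and, after embedding $\K_0$ in
$\mathbb{C}$, to (iii) over $\mathbb{C}$.

We may therefore assume that $\K = \mathbb{C}$ and that $\bY$ is a
hypercovering. Let us check (ii). For a closed point $x$ put
$F_l := f_l^{-1}(x)$. By (\ref{eqn:J}), $\Gamma(Y_l, \J_{Y_l}(k(x)))$ is the de
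Rham complex of the affine formal scheme obtained by completing $Y_l$ along
$F_l$. The comparison maps in (H3) are functorial in the pair $(Y_l, F_l)$.
Using Godement resolutions, they identify the cohomology of the right side of
(\ref{eqn:compl}) with $\mrm{H}(F_{\bullet}^{\mrm{an}}, \mathbb{C})$. But
$F_{\bullet}$ is an h-hypercovering of the point $x$. By (H4) this cohomology
consists of the constants in degree $0$.
\end{proof}

We now turn to open coverings.

\begin{lem} \label{lem:Cech}
Let $\bU$ be an affine open covering of $X$. If $X$ is not semi-separated,
there is a quasi-coherent module $\M$ with $\check{\mrm{H}}^2(\bU, \M) = 0$ and
$\mrm{H}^2(X, \M) \neq 0$.
\end{lem}

\begin{proof}
For some member $U$ of $\bU$ the inclusion $j : U \to X$ is not affine. Put
$W_x := U \times_X \Spec \OO_{X,x}$. If all $W_x$ were affine, then
$\mrm{R}^1 j_*$ would vanish on quasi-coherent modules, and $j$ would be affine
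by Serre's criterion. So we can choose $x$ with $W_x$ not affine and
$\dim \OO_{X,x}$ minimal. Choose a quasi-coherent module $\mcal{G}$ on $W_x$
with $H := \mrm{H}^1(W_x, \mcal{G}) \neq 0$. By minimality and flat base
change, the $\OO_{X,x}$-module $H$ is supported at the maximal ideal.

Let $\N$ be the direct image of $\mcal{G}$ on $U$, and let $\M := j_* \N$. For
an affine open set $V \ni x$ the morphism $W_x \to U \cap V$ is affine, so
\[ \Gamma(V, \mrm{R}^1 j_* \N) = \mrm{H}^1(U \cap V, \N) = H . \]
A nonzero element of $H$ thus gives compatible sections on all these $V$, with
support in the closure of $x$. These sets $V$ cover that closure. Extending by
zero we get $\Gamma(X, \mrm{R}^1 j_* \N) \neq 0$. The Leray exact sequence
\[ 0 = \mrm{H}^1(U, \N) \to \Gamma(X, \mrm{R}^1 j_* \N) \to
\mrm{H}^2(X, \M) \]
shows that $\mrm{H}^2(X, \M) \neq 0$. On the other hand, the \v{C}ech complex
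of $\M$ is that of $\N$ for a covering of $U$ having $U$ as a member. It is
exact in positive degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We use \cite[Theorem 3.8]{Ye1}, which holds on any noetherian space. For a
module $\M$ it says that $\J_X(\M) \to \Mix_{\bU}(\M)$ is a quasi-isomorphism,
and that integration $\Mix_{\bU}(\M) \to \mrm{NC}(\bU, \J_X(\M))$ is a
quasi-isomorphism on sections over every open set. Here $\mrm{NC}(\bU,-)$ is
the ordinary \v{C}ech resolution.

\medskip \noindent
(1) Let $x$ be a closed point. The projection $X \otimes k(x) \to X$ is
\'etale, with trivial residue extension at the canonical point over $x$. By
(\ref{eqn:J}), $\J_X(k(x))$ is therefore the skyscraper complex
$\widehat{\Omega}_{X,x}$.

Suppose the formal Poincar\'e lemma holds at all closed points. On each affine
open set $\Spec C$ apply Theorem \ref{thm:fiber} to $A := \Omega_C$, which is
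finitely generated over $S$. It shows that $\M \to \J_X(\M)$ is a
quasi-isomorphism for coherent $\M$. The extension to all modules and complexes
is as in Step 1 above.

Conversely, suppose $\OO_X \to \Mix_{\bU}(\OO_X)$ is a quasi-isomorphism. The
cone of $\OO_{X,x} \to \J_X(\OO_X)_x$ is then a bounded acyclic complex of
$\OO_{X,x}$-modules, for the action through the second factor. Its terms are
flat, since $\J^p_X(\OO_X) \otimes_{\OO_X} \M = \J^p_X(\M)$ is exact in $\M$.
So it stays acyclic after tensoring with $k(x)$. This is the formal Poincar\'e
lemma at $x$.

\medskip \noindent
(2) If $X$ is semi-separated, use Proposition \ref{prop:acyclic}. Conversely,
suppose $\Gamma \to \RG$ is an isomorphism on $\Mix_{\bU}(\M)$ for every module
$\M$. Then it is one on $\mrm{NC}(\bU, \J_X(\M))$. Projection to degree $0$,
followed by reduction modulo $\mcal{I}$, is a map of complexes
$\J_X(\M) \to \M$ splitting the inclusion. So $\Gamma \to \RG$ is an
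isomorphism on the direct summand $\mrm{NC}(\bU, \M)$. By Lemma \ref{lem:Cech},
$X$ is semi-separated.
\end{proof}

\begin{exa}
Suppose $\widehat{\OO}_{X,x}$ is the completion of a finitely generated,
positively graded $k(x)$-algebra at its irrelevant ideal. Contraction with the
Euler derivation, divided by the weight, proves the formal Poincar\'e lemma at
$x$. This covers toric, quotient and normal crossing singularities.
\end{exa}

\begin{exa}
The following is a variant of Reiffen's example \cite{Re}. Let $X$ be the plane
curve defined by $f := u^4 + v^5 + u^2v^3$. A form $\eta$ on the plane with
$\d\eta = f\, \d u \wedge \d v$ is closed on $X$. If it were formally exact on
$X$ at the origin, we would have $\eta = \d g + f\alpha$ for a formal function
$g$ and a formal $1$-form $\alpha$. Hence
$f = \partial_u(fP) + \partial_v(fQ)$ for some power series $P, Q$. Let $a$ be
the coefficient of $u$ in $P$, and $b$ that of $v$ in $Q$. The coefficients of
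$u^4$, $v^5$ and $u^2v^3$ give
\[ 5a + b = a + 6b = 3a + 4b = 1 , \]
which has no solution. So $\Mix_{\bU}(\OO_X)$ is not a resolution of $\OO_X$
for any $\bU$.
\end{exa}

\section{The Realization of a Covering}
\label{sec5}

As in \cite[Definition 5.1]{Ye1}, a {\em simplicial section} of
$\pi : Z \to X$ based on $\bY$ is a sequence of $X$-morphisms
$\sigma_l : \bD^l \times Y_l \to Z$, such that for every order preserving map
$[k] \to [l]$ the two morphisms $\bD^k \times Y_l \to Z$ induced by $\sigma_k$
and $\sigma_l$ agree.

In this section $X$ is semi-separated and
$\bU = \{U_{(0)}, \ldots, U_{(m)}\}$ is an affine open covering. For
$I \subset [m]$ let $U_I := \bigcap_{i \in I} U_{(i)}$, let $\OO_I$ be the
direct image of $\OO_{U_I}$ on $X$, and let $\bD^I \subset \bD^m$ be the face
spanned by $I$. Thus $\OO_{\emptyset} = \OO_X$ and $\bD^{\emptyset}$ is empty.
Each order preserving map is uniquely a surjection followed by an injection.
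So a simplicial section based on $\bU$ amounts to $X$-morphisms
$\sigma_I : \bD^I \times U_I \to Z$ such that $\sigma_I$ and $\sigma_J$ agree
on $\bD^I \times U_J$ for $I \subset J$. In the same way, sections of
$\A_{\bU}$ and $\Mix_{\bU}(\M)$ are compatible families indexed by the finitely
many sets $I$.

For a quasi-coherent module $\mcal{F}$ with a global section $e$ put
\[ R(\mcal{F}) := \Spec_X \bigl( \opn{Sym}(\mcal{F})/(1-e) \bigr) . \]
A lift of $h : T \to X$ to $R(\mcal{F})$ is an $\OO_T$-linear map
$\lambda : h^*\mcal{F} \to \OO_T$ with $\lambda(e) = 1$. Let
$\mcal{E} := \bigoplus_{i=0}^m \OO_{\{i\}}\, t_i$ and $e := \sum t_i$, and
write $\rho : R \to X$ for the scheme $R(\mcal{E})$. Sending $t_i$ to the
barycentric coordinate if $i \in I$, and the whole $i$-th summand to zero
otherwise, defines a tautological simplicial section
$\{\bD^I \times U_I \to R\}$.

\begin{prop} \label{prop:R}
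\begin{enumerate}
\item The scheme $R$ is affine, and the tautological section gives an
isomorphism $\rho_* \OO_R \cong \A^0_{\bU}$.
\item For any $X$-scheme $Z$, composition with the tautological section is a
bijection from $\Hom_X(R,Z)$ to the simplicial sections based on $\bU$.
\item For any morphism $T \to X$ with $T$ affine, $R \times_X T$ is a
cofiltered limit of finite dimensional affine spaces over $T$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The inclusions $U_{(i)} \to X$ are affine, so
$\OO_{\{i\}} \otimes_{\OO_X} k(x) = 0$ for $x \notin U_{(i)}$. Hence the locus
$t_i \neq 0$ in $R$ is a principal open subset of the affine scheme
$\rho^{-1}(U_{(i)})$. Since these loci are affine and $\sum t_i = 1$, the
scheme $R$ is affine.

Consider systems $F = \{F_I\}_{I \subset [m]}$ of vector spaces, with
transitive maps $F_J \to F_I$ for $I \subset J$. Let
$[F] \subset \prod_I F_I \otimes \OO_I$ be the sheaf of families that are
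compatible in each $F_I \otimes \OO_J$. Take $P_I := \K[t_i \mid i \in I]$,
with the maps that kill the extra variables. Comparing coefficients of
monomials, and using $\OO_I \otimes_{\OO_X} \OO_J = \OO_{I \cup J}$, we find
\[ [P] = \bigoplus\nolimits_{a \in \mathbb{N}^{m+1}}
\OO_{\opn{supp} a}\, t^a = \opn{Sym}(\mcal{E}) . \]
Now $P = \bigoplus_J P^{(J)}$, where $P^{(J)}$ is spanned by the monomials with
support exactly $J$, and $\Hom(F, P^{(J)}) = \Hom_{\K}(F_J, P^{(J)}_J)$. So $P$
is an injective object, and the exact sequence of systems
\[ 0 \to P \xrightarrow{1-e} P \to \{\OO(\bD^I)\}_I \to 0 \]
splits. Applying $[-]$ gives
$\opn{Sym}(\mcal{E})/(1-e) \cong \A^0_{\bU}$.

\medskip \noindent
(2) Let $\Sigma$ be a simplicial complex of nonempty subsets of $[m]$. Let
$\{W_I\}_{I \in \Sigma}$ be affine $\K$-schemes, with transitive morphisms
$W_J \to W_I$ for $I \subset J$. We claim that compatible families of morphisms
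$\bD^I \times W_I \to Z$ are the same as morphisms to $Z$ from an affine scheme
$|\Sigma, W|$. Taking $Z = \mathbf{A}^1$ shows that its ring must be the ring
of compatible families of functions.

Use induction on the size of $\Sigma$, the empty case being trivial. Let $J$ be
maximal in $\Sigma$, and give its boundary $\partial J$ the constant system
$W_J$. Compatible polynomial functions on the faces of a simplex extend to the
simplex, so $|\partial J, W_J| \to \bD^J \times W_J$ is a closed immersion. Its
pushout along $|\partial J, W_J| \to |\Sigma - \{J\}, W|$ exists in the
category of schemes, and is the spectrum of the fiber product of the rings
\cite[Th\'eor\`eme 5.1]{Fer}. This pushout is $|\Sigma, W|$.

Taking the full simplex and $W_I = U_I$, we obtain an affine scheme $R'$ over
$X$ with a universal simplicial section. The tautological section gives
$R' \to R$. This is bijective on global functions by (1), so it is an
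isomorphism.

\medskip \noindent
(3) Let $T = \Spec B$, and let $E$ be the pullback of $\mcal{E}$. The module
$\mcal{E}$ is flat and $e : \OO_X \to \mcal{E}$ is locally split. So $B \to E$
is injective with flat cokernel. By Lazard's theorem $E/Be$ is a filtered
direct limit of finite free modules $F_{\alpha}$. Then $E$ is the limit of the
modules $E_{\alpha} := E \times_{E/Be} F_{\alpha} \cong Be \oplus F_{\alpha}$,
and $\opn{Sym}(E_{\alpha})/(1-e)$ is a polynomial ring over $B$.
\end{proof}

\section{Simplicial Sections}
\label{sec6}

An {\em operation} on an $X$-scheme $Z$ is a homogeneous
$\Omega_Z$-multilinear sheaf morphism
\[ \phi : \prod\nolimits_{i=1}^r \J_Z(\M_i) \to \J_Z(\N) , \]
with $\M_i, \N$ quasi-coherent on $X$, that is continuous as a map on the
tensor product. By \cite[Lemma 5.3]{Ye1} and the proof following it, operations
pull back along $X$-morphisms. Pullback is functorial, and respects sums,
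compositions and relations of the form $[\nabla, \phi] = \psi$, where the
bracket is the graded commutator. In particular an operation $\phi_0$ on $X$
acts on each $\bD^l \times Y_l$, and so defines a morphism
$\Mix_{\bY}(\phi_0)$.

\begin{thm} \label{thm:ops}
Let $\bY$ be a simplicial $X$-scheme and $\bs$ a simplicial section of
$\pi : Z \to X$ based on $\bY$. Each operation $\phi$ on $Z$ induces an
$\A_{\bY}$-multilinear morphism
$\bs^*(\phi) : \prod_i \Mix_{\bY}(\M_i) \to \Mix_{\bY}(\N)$ of the same degree.
Moreover:
\begin{enumerate}
\item[(i)] $\bs^*$ preserves sums and compositions.
\item[(ii)] If $\phi$ is the pullback of an operation $\phi_0$ on $X$, then
$\bs^*(\phi) = \Mix_{\bY}(\phi_0)$.
\item[(iii)] If $[\nabla, \phi] = \psi$, then
$[\d_{\mrm{mix}}, \bs^*(\phi)] = \bs^*(\psi)$.
\end{enumerate}
\end{thm}

\begin{proof}
We follow \cite[Theorem 5.2]{Ye1}. A homogeneous section of $\Mix_{\bY}(\M)$
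over $V$ is a sequence of sections $u_l$ of $\J_{\bD^l \times Y_l}(\M)$ over
$\bD^l \times f_l^{-1}(V)$, such that $u_k$ and $u_l$ have the same pullback to
$\bD^k \times f_l^{-1}(V)$ for every $[k] \to [l]$. Apply the operation
$\sigma_l^*(\phi)$ in the $l$-th place. The two morphisms
$\bD^k \times Y_l \to Z$ agree, so compatible sequences go to compatible
sequences. Multilinearity and properties (i)--(iii) hold for each $l$
separately.
\end{proof}

The morphism $\bs^*(\phi)$ is multilinear over all of $\Mix_{\bY}(\OO_X)$ if
$\phi$ is also $\PP_X$-multilinear.

For a covering $\bU$ only finitely many sets $I$ are involved, so
\[ \Mix^{p,q}_{\bU}(\M) = \varinjlim_{\M'} \varprojlim_n\,
\tN^q \mrm{C}(\bU, \J^p_X(\M')_n) , \]
where $\mrm{C}(\bU,-)$ is the cosimplicial \v{C}ech sheaf. Call a multilinear
morphism of mixed complexes {\em continuous} if, given coherent submodules
$\M'_i \subset \M_i$, it maps $\prod_i \Mix_{\bU}(\M'_i)$ into
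$\Mix_{\bU}(\N')$ for some coherent $\N' \subset \N$, and there its value at
each level $n$ depends only on the arguments at some level $n'$.

\begin{dfn} \label{dfn:transfer}
A {\em transfer} along $\pi$ based on $\bU$ is a rule $\tau$ of the following
kind. Given an open set $V \subset X$, quasi-coherent modules $\M_i, \N$ on
$V$, and an operation $\phi$ on $\pi^{-1}(V)$, it produces a continuous
$\A_{\bU}$-multilinear morphism
$\tau(\phi) : \prod_i \Mix_{\bU}(\M_i) \to \Mix_{\bU}(\N)$ on $V$, of the same
degree. It commutes with restriction to smaller open sets, and has properties
(i)--(iii) of Theorem \ref{thm:ops}.
\end{dfn}

By its construction, $\bs^*$ is a transfer.

\begin{proof}[Proof of Theorem \ref{thmC}\textup{(1)}]
If (b) holds, then $\rho$ lifts to $Z$ because $R$ is affine. By Proposition
\ref{prop:R}(2) this gives a simplicial section based on $\bU$, with no
condition on $\pi$. Now assume $\pi$ is locally of finite type. We use the
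following fact \cite[8.14.2]{EGA}: an $X$-morphism to $Z$ from a cofiltered
limit of quasi-compact quasi-separated $X$-schemes, with affine transition
maps, factors through one of them.

\medskip \noindent
(a) $\Rightarrow$ (b). Refine the given covering to an affine one, numbered so
that the refinement map preserves order. The simplicial section restricts to
the refinement, so we get $R \to Z$ for the corresponding scheme $R$. Let
$T \to X$ be given, with $T$ affine. By Proposition \ref{prop:R}(3) the
morphism $R \times_X T \to Z$ factors through an affine space over $T$.
Composing with a section of that affine space lifts $T \to X$ to $Z$.

\medskip \noindent
(b) $\Rightarrow$ (c). We have $R = \varprojlim R(\mcal{F})$, where $\mcal{F}$
runs over the coherent submodules of $\mcal{E}$ containing $e$. So the lift
$R \to Z$ factors through some $R(\mcal{F})$. This scheme has finite type over
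$X$ and inherits a simplicial section from $R$. By the implication just proved,
$f_0 : Y_0 \to X$ lifts to $R(\mcal{F})$. Let
$\lambda : f_0^* \mcal{F} \to \OO_{Y_0}$ be such a lift, and let
$v_0, \ldots, v_l : Y_l \to Y_0$ be the vertex maps. The functionals
$\sum_{j=0}^l t_j\, v_j^*(\lambda)$ on $\bD^l \times Y_l$ send $e$ to $1$ and
satisfy the simplicial relations. They form a simplicial section of
$R(\mcal{F})$, which we compose with $R(\mcal{F}) \to Z$.

\medskip \noindent
(c) $\Rightarrow$ (a). Take $\bY = \bU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}\textup{(2)}]
Step 1. Let $\tau$ be a transfer. The composite
$\PP_X \to \OO_X \xrightarrow{\mrm{p}_1^*} \PP_X$ induces an
$\Omega_X$-algebra endomorphism $\epsilon$ of $\J_X(\OO_X)$. It is an
operation, and $\Mix_{\bU}(\epsilon)$ is a projector with image $\A_{\bU}$. We
denote its pullback to $Z$ by $\epsilon$ as well.

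For $\eta \in \Gamma(\pi^{-1}(V), \Omega_Z)$ let $\mu_{\eta}$ be multiplication
by $\eta$ on $\J_Z(\OO_X)$. It commutes with $\epsilon$, so
\[ \beta(\eta) := \tau(\mu_{\eta})(1) \]
lies in $\Gamma(V, \A_{\bU})$. By linearity, $\tau(\mu_{\eta})$ acts on
$\A_{\bU}$ as multiplication by $\beta(\eta)$. Properties (i) and (ii) now show
that $\beta : \pi_* \Omega_Z \to \A_{\bU}$ is a homomorphism of
$\Omega_X$-algebras. It commutes with differentials by (iii), since
$[\nabla, \mu_{\eta}] = \mu_{\d\eta}$.

As $\pi$ is affine, $\beta$ is determined by its degree $0$ part
$\pi_* \OO_Z \to \rho_* \OO_R$. This part is the same as an $X$-morphism
$R \to Z$, that is, a simplicial section. For $\tau = \bs^*$ we get back $\bs$.
So it remains to show that $\beta$ determines $\tau$. We may work over an
affine open set $V = \Spec C$, with $\pi^{-1}(V) = \Spec B$.

\medskip \noindent
Step 2. For homogeneous $\omega \in \Gamma(\Spec B, \J_Z(\N))$ define an
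operation $\phi_{\omega} : \J_Z(\OO_X) \to \J_Z(\N)$ by
$\phi_{\omega}(u) := \omega\, \epsilon(u)$, and put
$\tau[\omega] := \tau(\phi_{\omega})(1)$. This is additive in $\omega$, and has
three further properties.
\begin{itemize}
\item $\tau[\omega] = \omega$ if $\omega$ comes from $\J_X(\N)$, by (ii).
\item $\tau[\omega\eta] = \tau[\omega]\, \beta(\eta)$ for $\eta \in \Omega_B$,
because $\phi_{\omega\eta} = \phi_{\omega} \circ \mu_{\eta}$.
\item $\tau[-]$ commutes with multiplication by sections of $\PP_X$, and with
homomorphisms $\N' \to \N$. Indeed, both are operations $\psi$ pulled back from
$X$, and $\psi \circ \phi_{\omega} = \phi_{\psi(\omega)}$.
\end{itemize}
We claim that these properties determine $\tau[\omega]$ from $\beta$. By the
third we may assume $\N$ is coherent. The ideal $I$ in (\ref{eqn:J}) is
finitely generated. So for each $n$ we can write
$\omega = \omega_0 + \sum_j a_j \omega_j$, a finite sum, with
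$\omega_0 \in \Omega_B \otimes \Gamma(V, \N)$ and $a_j \in I^{n+1}$
\cite[Tag 05GG]{SP}. The first two properties determine $\tau[\omega_0]$, and
the third shows that $\tau[\omega]$ agrees with it at level $n$. This proves
the claim.

\medskip \noindent
Step 3. Let $\phi$ be any operation, let
$m_i \in \Gamma(V, \J^0_X(\M_i))$, and put $\omega := \phi(m_1, \ldots, m_r)$.
Then $\phi \circ (\phi_{m_1} \times \cdots \times \phi_{m_r})$ is the composite
of the $r$-fold product of $\J_Z(\OO_X)$ with $\phi_{\omega}$. Apply $\tau$ and
evaluate at $(1, \ldots, 1)$ to get
\[ \tau(\phi)(m_1, \ldots, m_r) = \tau[\omega] . \]
Thus $\beta$ determines $\tau(\phi)$ on all $\A_{\bU}$-linear combinations of
such sections $m_i$.

The functor $\mcal{F} \mapsto \Gamma(V, \tN^q \mrm{C}(\bU, \mcal{F}))$ on
quasi-coherent $\OO_V$-modules is exact, by Lemma \ref{lem:TS}(2), and commutes
with direct sums. It is therefore the tensor product over $C$ with
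$\Gamma(V, \tN^q \mrm{C}(\bU, \OO_X))$. Take $\mcal{F} = \J^p_X(\M'_i)_n$, with
$\M'_i$ coherent. We see that each section of $\Mix_{\bU}(\M'_i)$ over $V$
agrees at level $n$ with one of the above combinations. By continuity, $\beta$
determines $\tau(\phi)$.
\end{proof}

\begin{exa}
Let $Z \to X$ be a Zariski locally trivial bundle with fiber $\mathbf{A}^n$ and
arbitrary polynomial transition functions. Over an affine base such a bundle is
isomorphic to a vector bundle \cite{BCW}, so condition (b) holds. The same
follows for the limit of a countable tower of such bundles. If $X$ is
semi-separated, all these schemes have simplicial sections on every affine
covering, whether or not their structure group is unipotent.
\end{exa}

\begin{exa}
The implication (a) $\Rightarrow$ (b) needs finite type. Cover $X = \Spec \K[s]$
by the sets $s \neq 0$ and $s \neq 1$. Then $R \to X$ has a simplicial section,
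but it has no section, since $\Hom_{\OO_X}(\mcal{E}, \OO_X) = 0$.

The implication (b) $\Rightarrow$ (a) needs semi-separatedness. Let $X$ be the
affine plane with doubled origin. By \cite[Theorem 2.4]{BP} there is an affine
scheme $Z$ of finite type over $X$ satisfying (b). Suppose it had a simplicial
section based on an open covering. For a small affine neighborhood $V$ of $0$
in the plane we would get sections over the two copies of $V$, joined by a
morphism $\bD^1 \times (V - \{0\}) \to Z$. Since $Z$ is affine, this extends to
$\bD^1 \times V$. The connected scheme $\bD^1 \times \{0\}$ would then map onto
the set of the two origins of $X$, which is impossible.
\end{exa}

\end{document}
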